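\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}

\title{The convex hull of several quadratic functions over a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quadratically constrained quadratic program (QCQP) is usually relaxed by giving each of its quadratic functions a new variable. The strongest relaxation of this kind is the convex hull of the joint graph of the functions over the polyhedral domain. This paper determines exactly when that hull is second-order cone representable, for any number of quadratic functions and any polytope: on every face of the polytope, the linear combinations of the functions that are convex must form a polyhedral cone. When the condition holds we give an explicit formulation. In particular, one exists for every pair of quadratic functions over every polytope. When the condition fails, no formulation of any size exists. We also classify the families of functions that are representable over all polytopes, and we show that the Santana--Dey theorem on one quadratic equation fails for all non-degenerate systems of three or more equations.
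\end{abstract}

\section{Introduction}

A quadratically constrained quadratic program (QCQP) asks for the minimum of a quadratic function subject to linear and quadratic constraints. Pooling, optimal power flow and many combinatorial problems have this form. Non-convex instances are solved by spatial branch-and-bound, which needs a strong and tractable convex relaxation at every node. Relaxations based on second-order cone programming (SOCP) are attractive here, since they capture curvature at a much lower cost than semidefinite programming (SDP).

The classical approach relaxes one function at a time~\cite{McCormick}. This ignores the fact that the functions share their variables. The remedy is \emph{simultaneous convexification}, in which one takes the convex hull of the joint graph of several functions~\cite{Tawarmalani,DRT}. This hull is determined by the convex envelopes of all linear combinations of the functions~\cite{Ballerstein,Liers}. That description is infinite, so one asks when it can be replaced by a finite conic one.

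Santana and Dey~\cite{SD} proved that the convex hull of \emph{one} quadratic equation intersected with a polytope is second-order cone representable (SOCr). For several quadratics, the positive results we know of restrict the domain or the functions. Two quadratic inequalities without a polytope are treated in~\cite{Yildiran,MV}, and some rank-one structures in~\cite{DKS}. Dey and Khajavirad~\cite{DK} give a sufficient condition on the sparsity pattern for the lifted hull over a box to be SOCr. Dey and Kocuk~\cite{DKo} study separable functions over a simplex and obtain an exact SOCP formulation for the squares of two variables. SDP formulations are known for polytopes of dimension at most three~\cite{AB} and for certain curved planar domains~\cite{ZOY}. Scheiderer proved that closed convex semialgebraic sets in the plane and closed convex hulls of curves in $\R^3$ are SOCr~\cite{SchPlane,SchCurves}.

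On the negative side, Fawzi~\cite{Fawzi} showed that the cone of $3\times3$ positive semidefinite matrices is not SOCr. Averkov~\cite{Averkov} and Saunderson~\cite{Saunderson} developed his argument into an obstruction based on neighborliness and Ramsey's theorem. To our knowledge, no condition that is both necessary and sufficient has been available for quadratic functions over a general polytope, and even the case of two functions has not been settled.

\section{Our results}\label{sec:results}

We write $[k]=\{1,\dots,k\}$, and $\Sym^m$ and $\Sym^m_+$ for the symmetric and the positive semidefinite matrices of order $m$. The dual of a cone $C$ is $C^*$. Faces are always non-empty, and a polytope is a face of itself. A convex set has a \emph{$d$-lift} if it is an affine image of the solution set of finitely many linear matrix inequalities of order at most $d$. The sets with a $1$-lift are the polyhedra, and the sets with a $2$-lift are the SOCr sets~\cite[Example~1.5]{SchPlane}.

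Let $P\subseteq\R^n$ be a non-empty polytope and let $q=(q_1,\dots,q_k)$, where
\[
q_i(x)=x^\top Q_ix+\alpha_i^\top x+g_i,\qquad Q_i\in\Sym^n .
\]
For a pointed polyhedral cone $T\subseteq\R^k$, we study the set
\begin{equation}\label{eq:S}
S:=\{(x,t)\in\R^n\times\R^k \,|\, x\in P,\ t-q(x)\in T\}.
\end{equation}
The choice $T=\{0\}$ gives the joint graph and $T=\R^k_+$ gives the joint epigraph. Any mixture of equations and inequalities is obtained in the same way.

Put $D:=T^*$ and $Q_\lambda:=\sum_i\lambda_iQ_i$. For a face $F$ of $P$, let $W_F$ be the linear space parallel to $\aff(F)$, and define the \emph{convexity cone}
\[
\Lambda_F:=\{\lambda\in D\,|\, w^\top Q_\lambda w\ge0\ \text{for all } w\in W_F\}.
\]
It consists of the admissible multipliers $\lambda$ for which $\lambda^\top q$ is convex on $F$.

\begin{theorem}\label{thm:main}
The set $\conv(S)$ is SOCr if and only if $\Lambda_F$ is polyhedral for every face $F$ of $P$.
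\end{theorem}

Nothing is assumed about the dimension, the number of functions, their coefficients or the polytope. The criterion involves only the quadratic parts and the directions of the faces, and it can be tested with the algorithm of~\cite{BRS}. The proof shows that if any SOCP formulation exists, then so does one built from convex aggregations on faces, disjunctions and intersections. This formulation can be exponentially large, as one expects, since linear optimization over $S$ is NP-hard.

Every closed convex cone in the plane is polyhedral, so the case of two functions follows.

\begin{corollary}\label{cor:two}
If $k=2$, then $\conv(S)$ is SOCr for all $q$, $P$ and $T$. If $P$ has $N$ faces, then $8N(N+2)$ rotated second-order cone constraints suffice, in addition to linear ones.
\end{corollary}

This covers, for example, the active and reactive power at a bus as functions of voltages that range over an arbitrary polytope. The next result shows that, apart from one further family, two is the largest number for which such a statement holds.

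\begin{theorem}\label{thm:all}
Let $T=\{0\}$, and let $L$ be the linear span of the forms $x^\top Q_ix$, $i\in[k]$. Then $\conv(S)$ is SOCr for every polytope $P$ if and only if $\dim L\le2$ or all forms in $L$ have a common linear factor. Otherwise there is a triangle $P$ for which $\conv(S)$ is not SOCr.
\end{theorem}

One may instead fix the functions and ask which polytopes are admissible. For the squares, which generate all separable quadratics, the answer can be read from the constraint matrix.

\begin{corollary}\label{cor:sep}
Let $P\subseteq\R^n$ be a full-dimensional polytope. Then $\conv\{(x,x_1^2,\dots,x_n^2)\,|\,x\in P\}$ is SOCr if and only if every facet-defining inequality of $P$ involves at most two variables.
\end{corollary}

The argument for necessity in Theorem~\ref{thm:main} also applies to systems of quadratic equations.

\begin{theorem}\label{thm:eq}
Let $V=\{x\in\R^n\,|\,q(x)=0\}$, and let $p\in V$ be a point at which the gradients of $q_1,\dots,q_k$ are linearly independent. Suppose that the restrictions of the forms $x^\top Q_ix$ to the tangent space of $V$ at $p$ span a space of dimension at least three and have no common linear factor. Then there is a polytope $P$ such that $\conv(V\cap P)$ is not SOCr.
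\end{theorem}

For a given point and given gradients, the hypothesis holds for generic $Q_i$ as soon as $k\ge3$ and $n\ge k+2$. So the theorem of Santana and Dey does not extend to three equations, except possibly for degenerate systems.

We point out what is not proved here. In~\eqref{eq:S} the polytope constrains $x$ but not $t$, so Theorem~\ref{thm:main} does not contain the theorem of~\cite{SD}. We also do not settle whether $\conv(V\cap P)$ is SOCr for every system of exactly two equations. For two equations, Corollary~\ref{cor:two} gives a finite SOCP formulation of the relaxation defined by the convex envelopes of all their aggregations (Remark~\ref{rem:agg}). That relaxation can be larger than the convex hull.

The proof of Theorem~\ref{thm:main} follows the two possible cases.
\begin{enumerate}
\item All the cones $\Lambda_F$ are polyhedral. Then the multiplier space splits into finitely many chambers, and within a chamber the list of faces on which $\lambda^\top q$ is convex does not change. Only those faces carry minimizers, so each chamber can be handled by one disjunction of convex sets.
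\item Some $\Lambda_F$ is not polyhedral. We differentiate a hypothetical lift twice at a general point of $F$. Each $2\times2$ block can contribute only one ray of Hessians, and finitely many rays cannot produce $\Lambda_F$.
\end{enumerate}
The passage to faces in Case~1 is inspired by~\cite{SD}, and it is combined with the description by linear combinations in~\cite{Ballerstein,Liers}. Case~2 starts from the factorization theorem of Gouveia, Parrilo and Thomas~\cite{GPT}. The idea of expanding a lift at a general point is due to Scheiderer~\cite{SchShadows}, who used it to rule out SDP lifts altogether. The step that we believe is new is that taking the Hessian lowers the order of the blocks by one.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Convex hulls via aggregations}

For a non-empty union $X$ of faces of $P$, let
\[
G_X:=\{(x,q(x))\,|\,x\in X\},\qquad m_X(c,\lambda):=\min_{x\in X}\ \big(c^\top x+\lambda^\top q(x)\big).
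\]
The set $G_X$ is compact and the function $m_X$ is continuous. For a polyhedral cone $C\subseteq\R^k$, put
\[
K(X,C):=\conv(G_X)+\big(\{0\}\times C^*\big).
\]
Since $D^*=T$, we have $\conv(S)=K(P,D)$. The set $K(X,C)$ is closed, being the sum of a compact set and a closed cone. The function $c^\top x+\lambda^\top t$ is bounded below on it exactly when $\lambda\in C$. The separation theorem therefore gives the following description.

\begin{observation}\label{obs:sep}
We have
\[
K(X,C)=\{(x,t)\,|\, c^\top x+\lambda^\top t\ge m_X(c,\lambda)\ \text{for all } c\in\R^n,\ \lambda\in C\}.
\]
Consequently, if $D$ is the union of polyhedral cones $C_1,\dots,C_s$, then $\conv(S)=\bigcap_{j=1}^sK(P,C_j)$.
\end{observation}

The second-order necessary condition for a minimum links this description to the cones $\Lambda_F$.

\begin{observation}\label{obs:min}
Let $\lambda\in D$. If a minimizer of $c^\top x+\lambda^\top q(x)$ over $P$ lies in the relative interior of a face $F$, then $\lambda\in\Lambda_F$.
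\end{observation}

\subsection{Reduction}

To prove necessity we restrict to one face, and we replace the lift by an identity between functions. Let $S_F:=\{(x,t)\in S\,|\,x\in F\}$. If a convex combination of points of $P$ with positive weights lies in the face $F$, then all those points lie in $F$. This gives the next observation.

\begin{observation}\label{obs:face}
For every face $F$, $\conv(S_F)=\conv(S)\cap\{(x,t)\,|\,x\in\aff(F)\}$. Hence, if $\conv(S)$ has a $d$-lift, so does $\conv(S_F)$.
\end{observation}

The following lemma is a form of the factorization theorem of~\cite{GPT}. We include the short proof.

\begin{lemma}\label{lem:fact}
Let $K$ be a non-empty convex set that has a $d$-lift with $r$ inequalities. Then $K=\pi(Y)$, where $\pi$ is affine and $Y=\{y\in\R^s\,|\,A_i(y)\succeq0,\ i\in[r]\}$ for affine symmetric matrix functions $A_i$ of order at most $d$, with the following property. For every affine function $f$ that is non-negative on $K$, there are $\beta\ge0$ and $B_1,\dots,B_r\succeq0$ such that
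\begin{equation}\label{eq:fact}
f(\pi(y))=\beta+\sum_{i=1}^r\langle A_i(y),B_i\rangle\qquad\text{for all } y\in\R^s.
\end{equation}
\end{lemma}

\begin{proof}
Start from any such lift and take $\aff(Y)$ as the ambient space. Let $y_0$ be an interior point of $Y$. If $v\in\ker A_i(y_0)$, then the affine function $v^\top A_i(y)v$ is non-negative on $Y$ and vanishes at $y_0$, so it vanishes identically. Thus $A_i(y)v=0$ for all $y\in Y$, and hence for all $y$. We may therefore restrict $A_i$ to the range of $A_i(y_0)$ without changing $Y$. If $A_i$ is identically zero, we replace it by the constant $1$. Now $A_i(y_0)\succ0$ for all $i$. The problem $\inf_{y\in Y}f(\pi(y))$ is strictly feasible and bounded below by $0$. By conic duality~\cite{BN}, its dual has an optimal solution with the same value $\beta\ge0$, and this is~\eqref{eq:fact}.
\end{proof}

\subsection{The two cases}

\subsubsection{Case 1: Sufficient conditions for the convex hull to be SOCr}\label{sec:suff}

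Suppose that every $\Lambda_F$ is polyhedral. Choose a finite family $\mathcal H$ of hyperplanes through the origin of $\R^k$, including the coordinate hyperplanes, such that $D$ and each $\Lambda_F$ are intersections of closed half-spaces bounded by members of $\mathcal H$. A \emph{chamber} is the closure of a connected component of $\R^k\setminus\bigcup\mathcal H$ that is contained in $D$.

The chambers are pointed, full-dimensional polyhedral cones. They cover $D$, because $T$ is pointed and so $D$ is full-dimensional. A closed half-space bounded by a member of $\mathcal H$ either contains a given chamber or misses its interior. Hence, for every chamber $C$ and every face $F$,
\begin{equation}\label{eq:dich}
C\subseteq\Lambda_F\qquad\text{or}\qquad \operatorname{int}(C)\cap\Lambda_F=\emptyset .
\end{equation}
Let $\mathcal F(C)$ be the set of faces $F$ with $C\subseteq\Lambda_F$. It contains all vertices of $P$. Let $\mathcal E(C)$ contain one generator of each extreme ray of $C$. For $F\in\mathcal F(C)$, define
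\[
B^{C,F}:=\{(x,t)\,|\,x\in F,\ \lambda^\top t\ge\lambda^\top q(x)\ \text{for all }\lambda\in\mathcal E(C)\}.
\]
Each of these finitely many quadratic constraints is convex on $F$.

\begin{lemma}\label{lem:formula}
If every $\Lambda_F$ is polyhedral, then
\begin{equation}\label{eq:formula}
\conv(S)=\bigcap_{C\ \mathrm{chamber}}\ \conv\Big(\bigcup_{F\in\mathcal F(C)}B^{C,F}\Big),
\end{equation}
and this set is SOCr.
\end{lemma}

\begin{proof}
Fix a chamber $C$, and let $X$ be the union of the faces in $\mathcal F(C)$. Since $B^{C,F}=G_F+(\{0\}\times C^*)$, the term of~\eqref{eq:formula} that belongs to $C$ equals $K(X,C)$.

Let $c\in\R^n$ and $\lambda\in\operatorname{int}(C)$. A minimizer of $c^\top x+\lambda^\top q(x)$ over $P$ lies in the relative interior of some face $F$. By Observation~\ref{obs:min}, $\lambda\in\Lambda_F$, and by~\eqref{eq:dich}, $F\in\mathcal F(C)$. Thus $m_X(c,\lambda)=m_P(c,\lambda)$. By continuity, this equality holds for all $\lambda\in C$. Observation~\ref{obs:sep} now gives $K(X,C)=K(P,C)$, and then~\eqref{eq:formula}.

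It remains to write $K(X,C)$ with second-order cones. For $F\in\mathcal F(C)$ and $\lambda\in\mathcal E(C)$, convexity gives a linear map $R_{F,\lambda}$ and a linear function $\ell_{F,\lambda}$ on $\R^{n+1}$ with
\[
\lambda^\top q(x)=\|R_{F,\lambda}(x,1)\|^2+\ell_{F,\lambda}(x,1)\qquad\text{for all }x\in F.
\]
Consider the following system, in which $F$ ranges over $\mathcal F(C)$ and $\lambda$ over $\mathcal E(C)$:
\begin{equation}\label{eq:socp}
\begin{aligned}
&(x,t,1)=\sum_F(x^F,t^F,\theta_F),\qquad \theta_F\ge0,\qquad x^F\in\theta_FF,\\
&s_{F,\lambda}=\lambda^\top t^F-\ell_{F,\lambda}(x^F,\theta_F)\ge0,\qquad
\|R_{F,\lambda}(x^F,\theta_F)\|^2\le\theta_F\,s_{F,\lambda}.
\end{aligned}
\end{equation}
The last constraint is a rotated second-order cone constraint, and the others are linear. If $\theta_F>0$, the constraints for $F$ say that $(x^F,t^F)/\theta_F\in B^{C,F}$. If $\theta_F=0$, they say that $x^F=0$ and $t^F\in C^*$, so $(x^F,t^F)$ is a recession direction of $K(X,C)$. Hence~\eqref{eq:socp} projects onto $K(X,C)$. One copy of~\eqref{eq:socp} for each chamber gives a formulation of $\conv(S)$.
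\end{proof}

\subsubsection{Case 2: Necessary conditions for the convex hull to be SOCr}

We use two standard facts of semialgebraic geometry~\cite[Chapters 6 and 7]{vdD}. First, a semialgebraic surjection has a semialgebraic section. Second, a semialgebraic map on an open set is of class $C^2$ on a dense open subset, and a semialgebraic function with finitely many values is locally constant on a dense open subset. Below, $\Sym^0=\Sym^0_+=\{0\}$.

\begin{lemma}\label{lem:hess}
Let $K$ be a convex set that has a $d$-lift with $r$ inequalities. Let $U\subseteq\R^m$ be a non-empty open semialgebraic set and $\gamma:U\to K$ a semialgebraic map. Then there is a dense open set $U'\subseteq U$, on which $\gamma$ is $C^2$, with the following property. For each $a\in U'$ there are linear maps $\Phi_1,\dots,\Phi_r:\Sym^{d-1}\to\Sym^m$ with $\Phi_i(\Sym^{d-1}_+)\subseteq\Sym^m_+$, such that
\[
\nabla^2(f\circ\gamma)(a)\ \in\ \Gamma_a:=\Phi_1(\Sym^{d-1}_+)+\dots+\Phi_r(\Sym^{d-1}_+)
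\]
for every affine function $f$ that is non-negative on $K$ and vanishes at $\gamma(a)$.
\end{lemma}

\begin{proof}
Take the lift of Lemma~\ref{lem:fact}, and choose a semialgebraic map $\sigma:U\to Y$ with $\pi\circ\sigma=\gamma$. Put $M_i:=A_i\circ\sigma$, so that $M_i(\xi)\succeq0$ for all $\xi\in U$. Let $U'$ be a dense open set on which $\sigma$ is $C^2$ and every $M_i$ has locally constant rank. Fix $a\in U'$.

If $M_i(a)=0$, then $M_i$ vanishes near $a$, and we set $\Phi_i:=0$. Otherwise $\ker M_i(a)$ has dimension at most $d-1$. In that case, let $N_i$ be a matrix with $d-1$ columns, some possibly zero, that span this kernel. Define
\[
\Phi_i(Z):=\nabla^2_\xi\,\big\langle M_i(\xi),N_iZN_i^\top\big\rangle\Big|_{\xi=a}.
\]
This map is linear in $Z$ and does not depend on $f$. For $Z\succeq0$, the function being differentiated is non-negative and vanishes at $a$. Therefore $\Phi_i(Z)\succeq0$.

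Now let $f$ be as in the statement. By~\eqref{eq:fact},
\[
f(\gamma(\xi))=\beta+\sum_{i=1}^r\langle M_i(\xi),B_i\rangle\qquad\text{for all }\xi\in U.
\]
All terms on the right are non-negative, and their sum is zero at $\xi=a$. Hence $\langle M_i(a),B_i\rangle=0$, so the range of $B_i$ lies in $\ker M_i(a)$. For each $i$ with $M_i(a)\ne0$, we can thus write $B_i=N_iZ_iN_i^\top$ with $Z_i\succeq0$. The remaining terms vanish near $a$. Differentiating twice gives $\nabla^2(f\circ\gamma)(a)=\sum_i\Phi_i(Z_i)$.
\end{proof}

\begin{lemma}\label{lem:drop}
If $\conv(S)$ has a $d$-lift with $d\ge2$, then $\Lambda_F$ has a $(d-1)$-lift for every face $F$.
\end{lemma}

\begin{proof}
For a vertex, $\Lambda_F=D$ is polyhedral. So let $m:=\dim F\ge1$. Parametrize the relative interior of $F$ by $x(\xi)=x_0+E\xi$, $\xi\in U\subseteq\R^m$, where the columns of $E$ form a basis of $W_F$. By Observation~\ref{obs:face}, Lemma~\ref{lem:hess} applies to $K=\conv(S_F)$ and $\gamma(\xi)=(x(\xi),q(x(\xi)))$. Fix $a\in U'$, put $\bar x:=x(a)$, and let $J$ be the Jacobian of $q$ at $\bar x$.

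For $\lambda\in\Lambda_F$, consider the affine function
\[
f(x,t):=\lambda^\top\big(t-q(\bar x)-J(x-\bar x)\big).
\]
For $(x,t)\in S_F$ we have
\[
f(x,t)=\lambda^\top(t-q(x))+(x-\bar x)^\top Q_\lambda(x-\bar x)\ge0 .
\]
Moreover, $f(\gamma(a))=0$ and $\nabla^2(f\circ\gamma)(a)=2E^\top Q_\lambda E$. Thus $E^\top Q_\lambda E\in\Gamma_a$. Conversely, since $\Gamma_a\subseteq\Sym^m_+$, every $\lambda\in D$ with $E^\top Q_\lambda E\in\Gamma_a$ belongs to $\Lambda_F$. We conclude that
\[
\Lambda_F=\Big\{\lambda\in D\,\Big|\,E^\top Q_\lambda E=\sum_{i=1}^r\Phi_i(Z_i)\ \text{for some }Z_1,\dots,Z_r\in\Sym^{d-1}_+\Big\}.
\]
As $D$ is polyhedral, this is a $(d-1)$-lift.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If every $\Lambda_F$ is polyhedral, then $\conv(S)$ is SOCr by Lemma~\ref{lem:formula}. If $\conv(S)$ is SOCr, then it has a $2$-lift. By Lemma~\ref{lem:drop}, every $\Lambda_F$ has a $1$-lift, and is therefore polyhedral.
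\end{proof}

\begin{remark}[Binary and complementarity constraints]
Suppose that $x$ is further restricted to a union $X$ of faces of $P$. Then Theorem~\ref{thm:main} holds with $F$ ranging over the faces contained in $X$. Necessity follows as before, since Observation~\ref{obs:face} remains true for these faces. For sufficiency, apply the theorem to each such face and use that the convex hull of finitely many SOCr sets is SOCr~\cite[Proposition~1.6]{SchPlane}.
\end{remark}

\begin{remark}[Other block sizes]
With $d=1$, Lemma~\ref{lem:hess} gives $\Gamma_a=\{0\}$. Together with~\eqref{eq:socp}, this shows that $\conv(S)$ is a polyhedron if and only if $\lambda^\top q$ is affine on $F$ for every face $F$ and every $\lambda\in\Lambda_F$. This is in line with the known criteria for polyhedral envelopes~\cite{Tardella}.

Applied to $K=\Sym^{m+1}_+$ and $\gamma(\xi)=(1,\xi)(1,\xi)^\top$, the lemma gives $\Gamma_a=\Sym^m_+$. By induction, $\Sym^{m+1}_+$ has no $m$-lift for $m\ge1$. This is the theorem of Fawzi and Averkov~\cite{Fawzi,Averkov}, obtained without Ramsey theory.

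The converse of Lemma~\ref{lem:drop} fails for large $d$. For all quadratic monomials over a four-dimensional simplex, every $\Lambda_F$ has a $4$-lift. Yet $\conv(S)$ is a base of the completely positive cone of order five, which has no lift with any block size~\cite{BKT}.
\end{remark}

\section{Proofs of the remaining results}

\subsection{Two functions}

\begin{proof}[Proof of Corollary~\ref{cor:two}]
Each of the $N+1$ cones $D$ and $\Lambda_F$ is a closed convex cone in $\R^2$. It is therefore an intersection of half-planes bounded by at most two lines. Including the axes, $\mathcal H$ can be chosen with at most $2N+4$ lines, which gives at most $4N+8$ chambers. Every chamber has two extreme rays, so~\eqref{eq:socp} uses at most $2N$ rotated cones per chamber.
\end{proof}

\begin{remark}\label{rem:agg}
Let $\operatorname{env}_P(\varphi)$ denote the convex envelope of a function $\varphi$ over $P$. Since $\operatorname{env}_P(\lambda^\top q)(x)=\sup_c\,(m_P(c,\lambda)-c^\top x)$, Observation~\ref{obs:sep} gives
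\[
\{x\,|\,(x,0)\in\conv(S)\}=\bigcap_{\lambda\in D}\{x\in P\,|\,\operatorname{env}_P(\lambda^\top q)(x)\le0\}.
\]
For two quadratic equations or inequalities, this infinite intersection is therefore SOCr.
\end{remark}

\subsection{Families that are representable over every polytope}

The next lemma describes the quadratic maps that send lines into lines. It is a relative of the classical theorem of M\"obius on collineations, discussed in~\cite{Timorin}. We give a direct proof.

\begin{lemma}\label{lem:planes}
Let $L$ be a linear space of real quadratic forms with $\dim L\ge3$. Suppose that the restriction of $L$ to every two-dimensional subspace has dimension at most two. Then the forms in $L$ have a common linear factor.
\end{lemma}

\begin{proof}
For $Q\in L$, let $Q(u,v)$ be the symmetric bilinear form with $Q(u,u)=Q(u)$. The hypothesis says that
\begin{equation}\label{eq:det}
\det\begin{pmatrix}Q^1(u)&Q^1(u,v)&Q^1(v)\\ Q^2(u)&Q^2(u,v)&Q^2(v)\\ Q^3(u)&Q^3(u,v)&Q^3(v)\end{pmatrix}=0
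\end{equation}
for all $Q^1,Q^2,Q^3\in L$ and all vectors $u,v$.

Fix linearly independent $A,B\in L$. For a vector $u$, put $H_u:=A(u)B-B(u)A\in L$ and $\ell_u:=H_u(u,\cdot)$. Call $u$ \emph{good} if $\ell_u\ne0$. Good vectors exist. Otherwise $B/A$ would have zero gradient wherever it is defined, and $A$ and $B$ would be dependent. Since $\ell_u$ is polynomial in $u$, the good vectors form a dense open set.

Let $u$ be good. Then $L_u:=\{Q\in L\,|\,Q(u)=0\}$ is a hyperplane of $L$, and it contains $H_u$. Apply~\eqref{eq:det} with $Q^1\notin L_u$, $Q^2=H_u$ and $Q^3=Q\in L_u$. This gives the polynomial identity
\[
\ell_u\cdot Q=Q(u,\cdot)\cdot H_u\qquad\text{for all }Q\in L_u .
\]
Since $\dim L_u\ge2$, some $Q\in L_u$ is not a multiple of $H_u$. For this $Q$, the identity shows that $Q(u,\cdot)$ is not a multiple of $\ell_u$. So $\ell_u$ divides $H_u$, say $H_u=\ell_uh_u$ with $h_u$ linear. It follows that
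\begin{equation}\label{eq:factor}
Q=Q(u,\cdot)\,h_u\qquad\text{for all }Q\in L_u .
\end{equation}

Now fix a good $u$, and choose a good $w$ with $H_u(w)\ne0$. Then $h_u(w)\ne0$ and $L_w\ne L_u$. Hence $L=L_u+L_w$, and $L_u\cap L_w$ contains a non-zero form $Q$ because $\dim L\ge3$. By~\eqref{eq:factor}, $h_u$ divides $Q=Q(w,\cdot)\,h_w$. The non-zero linear form $Q(w,\cdot)$ vanishes at $w$, while $h_u$ does not. So $h_u$ is proportional to $h_w$, and it divides every form in $L_u+L_w=L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
If $\dim L\le2$, then each $\Lambda_F$ is a linear preimage of a closed convex cone of dimension at most two, so it is polyhedral. Suppose next that a linear form $h$ divides all forms in $L$. A multiple of $h$ by a linear form is non-negative on $W_F$ exactly when it agrees on $W_F$ with a non-negative multiple of $h^2$. Thus $\Lambda_F$ is a linear preimage of a ray or of the origin, and is again polyhedral. In both cases Theorem~\ref{thm:main} applies.

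In all other cases, Lemma~\ref{lem:planes} gives a plane $W$ such that every quadratic form on $W$ is the restriction of a form in $L$. Let $P$ be a triangle in $W$. Then $\Sym^2_+$ is a linear image of $\Lambda_P$, so $\Lambda_P$ is not polyhedral. By Theorem~\ref{thm:main}, $\conv(S)$ is not SOCr.
\end{proof}

For a fixed polytope, it is not enough to check the two-dimensional faces. Take $P=[0,1]^3$, $T=\{0\}$ and $q(x)=(\|x\|^2,x_1x_2,x_1x_3)$. On each facet the quadratic parts span a space of dimension at most two, so the convex hull over every facet is SOCr. However,
\[
\Lambda_P=\Big\{\lambda\,\Big|\,2\lambda_1\ge\sqrt{\lambda_2^2+\lambda_3^2}\Big\},
\]
so $\conv(S)$ is not SOCr.

\subsection{Separable and sparse functions}

\begin{proof}[Proof of Corollary~\ref{cor:sep}]
Here $Q_\lambda=\operatorname{diag}(\lambda)$ and $D=\R^n$.

Suppose that every facet-defining inequality involves at most two variables. Then each $W_F$ is defined by homogeneous equations in at most two variables. Join two indices if they occur together in one of these equations. On each connected component, the equations have a solution space of dimension at most one. Hence $W_F$ has a basis $w^1,\dots,w^m$ of vectors with disjoint supports. In this basis $Q_\lambda$ is diagonal, so
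\[
\Lambda_F=\Big\{\lambda\,\Big|\,\sum_{i}\lambda_i(w^j_i)^2\ge0,\ j\in[m]\Big\}
\]
is polyhedral.

Conversely, let $F$ be a facet whose normal $\nu$ has three non-zero entries, say $\nu_1\nu_2\nu_3\ne0$. Consider the plane $W:=\{w\in W_F\,|\,w_4=\dots=w_n=0\}$. On $W$ the linear forms $w_1,w_2,w_3$ are pairwise independent, so their squares span all quadratic forms on $W$.

Restriction to $W$ maps $\Lambda_F$ linearly into $\Sym^2_+$. Its image contains every positive definite form. Indeed, choose $\lambda_1,\lambda_2,\lambda_3$ to match the form on $W$, and then take $\lambda_4,\dots,\lambda_n$ large enough that $Q_\lambda$ is positive definite on $W_F$. The closure of the image is thus $\Sym^2_+$, so $\Lambda_F$ is not polyhedral. Both directions now follow from Theorem~\ref{thm:main}.
\end{proof}

The second half of this proof also shows that the hull of the squares over the standard simplex $\{x\ge0\,|\,\sum_ix_i=1\}$ is not SOCr for $n\ge3$. So the exact SOCP formulation of~\cite{DKo} for $n=2$ has no analogue in higher dimensions.

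Theorem~\ref{thm:main} also recovers the representability theorem of~\cite{DK}. There $P$ is a box and the functions are monomials. The multiplier of $x_i^2$ may be positive only for $i$ in a set $V^+$, and no product $x_ix_j$ with distinct $i,j\in V^+$ is present. If a principal submatrix of $Q_\lambda$ is positive semidefinite, then its rows outside $V^+$ vanish, and what remains is diagonal. Hence every $\Lambda_F$ is polyhedral.

\subsection{Systems of quadratic equations}

In this setting the Hessians of valid inequalities need not reach the boundary of the semidefinite cone. We show that they approach it near a vertex. We then use that the number $r$ in Lemma~\ref{lem:hess} does not depend on the point $a$.

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
We may assume that $p=0$, so that $q_i(x)=x^\top Q_ix+\alpha_i^\top x$ with linearly independent $\alpha_i$. By Lemma~\ref{lem:planes}, the tangent space contains a plane $W$ on which the forms $x^\top Q_ix$ span all quadratic forms. Choose vectors $v_1,\dots,v_k$ with $\alpha_i^\top v_j=-\delta_{ij}$. We work in the subspace $W\oplus\operatorname{span}\{v_1,\dots,v_k\}$, with coordinates $(\xi,\tau)\in\R^2\times\R^k$.

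\emph{Step 1: the polytope.} In these coordinates, the $i$th equation says that $\tau_i$ equals the value of the $i$th quadratic form at $(\xi,\tau)$. By the implicit function theorem, there are $\eta_0,\eta_1>0$ such that the part of $V$ in $[-\eta_0,\eta_0]^2\times[-\eta_1,\eta_1]^k$ is the graph of a smooth semialgebraic map $\tau=h(\xi)$. The Hessians $\nabla^2h_i(0)$ are twice the restrictions of the $Q_i$ to $W$, so they span $\Sym^2$.

After shrinking $\eta_0$, the linear maps $\lambda\mapsto\nabla^2(\lambda^\top h)(a)$, $a\in[0,\eta_0]^2$, have uniformly bounded right inverses. For such a point $a$ and for $M\in\Sym^2$ with spectral norm at most $2$, use these to choose $\lambda$ with $\nabla^2(\lambda^\top h)(a)=2M$. Put
\[
f_{a,M}(\xi,\tau):=\lambda^\top\big(\tau-h(a)-h'(a)(\xi-a)\big).
\]
By Taylor's theorem, there is a constant $\kappa>0$, independent of $a$ and $M$, such that
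\begin{equation}\label{eq:taylor}
f_{a,M}(\xi,h(\xi))\ge(\xi-a)^\top M(\xi-a)-\kappa\|\xi-a\|^3\qquad\text{for all }\xi\in[0,\eta_0]^2 .
\end{equation}
Let $\eta:=\min\{\eta_0,1/(32\kappa)\}$ and $P:=[0,\eta]^2\times[-\eta_1,\eta_1]^k$. Then $V\cap P$ is the graph of $h$ over $[0,\eta]^2$.

\emph{Step 2: valid inequalities.} Let $\mathcal A$ be the arc of unit vectors $u\in\R^2$ with $u_1,u_2\ge1/2$. Take $0<\varepsilon<1$, $u\in\mathcal A$ and $M:=uu^\top+\varepsilon I$. Let $a\in(0,\eta)^2$ satisfy $\|a\|\le\varepsilon/(6\kappa)$. We claim that $f_{a,M}\ge0$ on $V\cap P$.

Let $\xi\in[0,\eta]^2$ and $z:=\xi-a$. If $\|z\|\le\varepsilon/\kappa$, then the right-hand side of~\eqref{eq:taylor} is at least $\varepsilon\|z\|^2-\kappa\|z\|^3\ge0$. Otherwise $\|a\|\le\|z\|/6$. Since $\xi\ge0$, we then have
\[
u^\top z\ \ge\ \tfrac12\|\xi\|-\|a\|\ \ge\ \tfrac12\|z\|-\tfrac32\|a\|\ \ge\ \tfrac14\|z\| .
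\]
So the right-hand side of~\eqref{eq:taylor} is at least $\|z\|^2(1/16-\kappa\|z\|)$. This is non-negative because $\|z\|\le2\eta$, and the claim follows.

\emph{Step 3: passing to the limit.} Suppose that $\conv(V\cap P)$ has a $2$-lift with $r$ inequalities. Apply Lemma~\ref{lem:hess} to $\gamma(\xi)=(\xi,h(\xi))$ on $(0,\eta)^2$. For each $\varepsilon$, choose $a\in U'$ with $\|a\|\le\varepsilon/(6\kappa)$. The cone $\Gamma_a$ is generated by $r$ positive semidefinite matrices. By Step~2, it contains $uu^\top+\varepsilon I$ for every $u\in\mathcal A$.

Scale the generators to have trace one, replacing any zero generator by $I/2$. The coefficients in a representation of $uu^\top+\varepsilon I$ then sum to $1+2\varepsilon$. Let $\varepsilon\to0$ along a sequence for which the generators converge, say to $\Theta_1,\dots,\Theta_r\succeq0$. Then every $uu^\top$ with $u\in\mathcal A$ is a convex combination of $\Theta_1,\dots,\Theta_r$. Each $uu^\top$ spans an extreme ray of $\Sym^2_+$ and has trace one, so it equals one of the $\Theta_i$. This is impossible, because $\mathcal A$ is infinite.
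\end{proof}

\end{document}
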